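# Large deviations of spread measures for log-concave data matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scaled log-determinant $H$ and trace $T$ of the covariance matrix of $m$ independent samples from an arbitrary symmetric log-concave distribution in dimension $n$. The variates may be real, complex or quaternion, and need be neither Gaussian nor independent. For $n,m\to\infty$ with $c=m/n>1$ fixed, we compute the exponent of order $n^2$ of the joint Laplace transform $\widehat{\mathcal P}_n(s,w)$ for $0\le s\le (c-1)/2$ and $w\ge0$. We deduce the exponent of $\mathrm{Prob}(H\le h,\,T\le t)$ for all $h$ and all $t>0$. The generating function is the Gaussian one of Cunden and Vivo, corrected by a variational problem for a single sample. For i.i.d. entries this is a maximization over one real number. No closeness to the Gaussian law or to the typical values is assumed.

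## 1. Introduction

An engineer reads $n$ sensors on $m$ different days and plots the readings as $m$ points in $n$ dimensions. If the cloud looks flattened, she may suspect that some sensors duplicate each other. Before acting, she would like to know how often so flat a cloud arises by chance. The textbook answer assumes Gaussian readings. Hers may instead be bounded, have exponential tails, or be tied together by a constraint. How does the answer change?

Place the readings in the columns of an $n\times m$ matrix $\mathcal X$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\mathcal S=\mathcal X\mathcal X^\dagger/n$. The size and the volume of the cloud are measured by
$$
T=\frac1n\sum_i\lambda_i,\qquad H=\frac1n\sum_i\ln\lambda_i ,
$$
the *total variance* and the logarithm of the *generalized variance*. For Gaussian data, Cunden and Vivo [1] computed their joint large deviation function by treating the eigenvalues as a Coulomb gas. They asked whether it could be extended to non-Gaussian and correlated data. The obstacle is that no usable joint density of the eigenvalues is then available.

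Here we answer this question for the lower tails and for every symmetric log-concave population. This class contains correlated Gaussian vectors, vectors with independent uniform, logistic or two-sided exponential entries, and the uniform law on any symmetric convex body.

The derivation makes no use of the eigenvalue density. The inverse square root of a determinant is a Gaussian integral. Raising the order of a negative moment by one step therefore amounts to multiplying the population density by a rank-one Gaussian weight and integrating over that weight. This operation preserves log-concavity. We identify a free energy whose integrated response to the weight is asymptotically the same for all populations, and then iterate.

Section 2 states the results and relates them to earlier work. Section 3 derives the generating function. Section 4 passes to probabilities and discusses the range of the parameters. Section 5 lists open questions.

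## 2. Setting and formulation of the results

Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ have Dyson index $\beta=1,2,4$. We identify $\mathbb F^n$ with $\mathbb R^d$, where $d=\beta n$ and $x\cdot y=\operatorname{Re}x^\dagger y$. The symbols $\operatorname{Det}$, $\operatorname{tr}$, $\|\cdot\|$ and $\|\cdot\|_2$ denote the determinant, trace, operator norm and Hilbert–Schmidt norm of real operators on $\mathbb R^d$. Thus $H=d^{-1}\ln\operatorname{Det}\mathcal S$ and $T=d^{-1}\operatorname{tr}\mathcal S$.

Let $\mathcal L$ be the class of log-concave functions $f$ on $\mathbb F^n$ such that $0<\int f<\infty$ and $f(xu)=f(x)$ for all scalars $u$ with $|u|=1$. For real data the last condition says that $f$ is even. The columns $x_1,\dots,x_m$ of $\mathcal X$ are independent with a common probability density $f\in\mathcal L$. We fix $c=m/n>1$, put $s_c=(c-1)/2$, and consider
$$
\widehat{\mathcal P}_n(s,w)=\big\langle e^{-\beta n^2(sH+wT)}\big\rangle .
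$$

For the standard Gaussian density $\gamma(x)\propto e^{-\beta|x|^2/2}$, the main result of [1] is
$$
-\lim_{n\to\infty}\frac{\ln\widehat{\mathcal P}_n(s,w)}{\beta n^2}=J_H(s)+\Big(\frac c2-s\Big)\ln(1+2w)\qquad (s\le s_c,\ w>-\tfrac12),\tag{1}
$$
where
$$
J_H(s)=\int_0^s\!\mathrm ds'\int_0^1\!\mathrm du\,\ln(c-2s'-u).
$$

For $f\in\mathcal L$ and $0\le\alpha<1$, define the single-sample free energy
$$
U_\alpha(f)=\sup_{A>0}\Big[\ln Z_f(A)+\frac\alpha2\ln\operatorname{Det}A\Big],\qquad Z_f(A)=\int f(x)\,e^{-x\cdot Ax/2}\,\mathrm dx .\tag{2}
$$
The supremum is over positive definite operators on $\mathbb R^d$. In particular $U_\alpha(\gamma)=\frac d2[\alpha\ln(\beta\alpha)+(1-\alpha)\ln(1-\alpha)]$. Finally, write $f^w(x)=f(x)e^{-\beta w|x|^2}$ and
$$
J_f(s,w)=J_H(s)-\frac cd\Big[U_{2s/c}(f^w)-U_{2s/c}(\gamma)\Big].\tag{3}
$$

**Result 1 (Joint generating function for log-concave data).** *There is a sequence $\varepsilon_n\to0$, depending only on $\beta$ and $c$, such that*
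$$
\Big|\frac{1}{\beta n^2}\ln\widehat{\mathcal P}_n(s,w)+J_f(s,w)\Big|\le\varepsilon_n
$$
*for every probability density $f\in\mathcal L$, every $0\le s\le s_c$, and every real $w$ with $f^w\in\mathcal L$. All $w\ge0$ are admissible.*

**Result 2 (Joint lower tail).** *Fix $K>0$, $h\in\mathbb R$ and $t>0$. Uniformly over probability densities $f\in\mathcal L$ whose covariance $\Sigma_0$ satisfies $\operatorname{tr}\Sigma_0\le Kn$ and $\ln\operatorname{Det}\Sigma_0\ge-Kn$,*
$$
-\frac{1}{\beta n^2}\ln\mathrm{Prob}(H\le h,\ T\le t)=\Psi_f(h,t)+o(1),
$$
*where*
$$
\Psi_f(h,t)=\sup_{0\le s\le s_c,\ w\ge0}\big[J_f(s,w)-sh-wt\big].
$$
*The same holds for $\mathrm{Prob}(H\le h)$, with $\Psi_f(h)=\sup_{0\le s\le s_c}[J_f(s,0)-sh]$.*

Some consequences are worth recording before the proofs. In Remarks 1–3 we take $\beta=1$ and $\alpha=2s/c$.

*Remark 1 (Independent entries).* Let the entries be i.i.d. copies of a variable $x$ with an even log-concave density. The maximizer in (2) is unique (Lemma 2), so it commutes with signed permutations and is scalar. Then $J_f$ does not depend on $n$:
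$$
J_f(s,w)=J_H(s)+\frac c2\big[\alpha\ln\alpha+(1-\alpha)\ln(1-\alpha)\big]-c\,\sup_{a>0}\Big[\frac\alpha2\ln a+\ln\big\langle e^{-(w+a/2)x^2}\big\rangle\Big].\tag{4}
$$
For uniform entries of unit variance, for example, $\langle e^{-\lambda x^2}\rangle=\sqrt{\pi/(12\lambda)}\,\operatorname{erf}\sqrt{3\lambda}$.

If $x$ has unit variance and fourth cumulant $\kappa_4$, then $J_f(s,0)=J_H(s)-\kappa_4s^2/(2c)+O(s^3)$. This agrees with the variance $2\ln\frac c{c-1}+\kappa_4/c$ in the central limit theorem for $nH$ [2].

*Remark 2 (Gaussian data).* For a Gaussian population with covariance $\Sigma_0$, formula (3) gives
$$
J_f(s,w)=J_H(s)+\frac sn\ln\operatorname{Det}\Sigma_0+\Big(\frac c2-s\Big)\frac1n\ln\operatorname{Det}(I+2w\Sigma_0).
$$
At $\Sigma_0=I$ this is (1).

*Remark 3 (Dependent variates).* For the uniform law on the ball of radius $\sqrt{n+2}$, the maximizer is again scalar. Laplace's method gives $U_\alpha(f)/n\to\frac\alpha2(\ln\alpha-1)$, so that
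$$
J_f(s,0)\to J_H(s)+s+\Big(\frac c2-s\Big)\ln\Big(1-\frac{2s}c\Big).
$$

*Remark 4 (Atypically small log-determinants).* Let $A_c$ be the maximizer in (2) at $\alpha=1-1/c$. We show in Section 4.2 that
$$
\Psi_f(h)=J_f(s_c,0)-s_ch\quad\text{for}\quad h\le h_c=-1+\ln\big(\beta(c-1)\big)-\frac1d\ln\operatorname{Det}A_c.\tag{5}
$$
The slope is universal, while the threshold depends on the population. One has $h_c=-1$ for standard Gaussian data and $h_c\to\ln c-1$ for the ball.

We end this section with the relation to earlier work. For Gaussian data, large deviations of the spectral measure are due to Hiai and Petz [3]. Those of the log-determinant, including a process version, are due to Rouault [4]. Finer asymptotics appear in [5], and some rotation-invariant models of random simplices are treated in [6]. All of these rest on an explicit eigenvalue density or on products of Gamma functions.

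For general populations, Paouris and Pivovarov [7] obtained small-ball inequalities for random volumes. Gressman [8] related negative powers of determinants to the mass of ellipsoids, a quantity akin to (2). These bounds do not identify the constant in front of $n^2$. For entries with heavier than Gaussian tails, spectral large deviations are known at a slower speed [9]. At speed $n^2$, a high-temperature expansion in [10] indicated that matrix models with $\pm1$ entries behave like Gaussian ones of fixed trace, and (4) has a similar structure. For Wigner matrices close to the Gaussian ensemble, a rate function was recently conjectured as a formal series [11]. We know of no earlier determination of the exponents in Results 1 and 2, even for independent uniform entries.

Problem (2) is a functional form of Bobkov's maximal Gaussian measure position [12]. Its concavity is the B-theorem of Cordero-Erausquin, Fradelizi and Maurey [13]. Uniqueness of that position for convex bodies was proved in [14].

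## 3. Derivation

We use four known facts.

* **(F1)** Let a probability density have the form $\rho(x)e^{-|x|^2/2}$ with $\rho$ log-concave, and let $\Sigma$ be its covariance. Then $\|\Sigma\|\le1$ and $\operatorname{var}\varphi\le\|\Sigma\|^{1/2}\langle|\nabla\varphi|^2\rangle$ (Klartag [15, Theorem 1.3]). By rescaling, a density $\rho(x)e^{-x\cdot Ax/2}$ has Poincaré constant and $\|\Sigma\|$ at most $\|A^{-1}\|$.
* **(F2)** A centred log-concave probability density on $\mathbb R^j$ with identity covariance is bounded by $C^j$, with $C$ universal (the slicing theorem of Klartag and Lehec [16]).
* **(F3)** A nonempty compact set $E\subset\mathbb R^d$ has at most the volume of the ball whose radius is the average of $\max_{y\in E}y\cdot g$ over unit vectors $g$ (Urysohn's inequality [17]).
* **(F4)** For standard Gaussian data and real $0\le k\le m-n$ (see [1, 4]),
$$
\big\langle(\operatorname{Det}\mathcal S)^{-k/2}\big\rangle=\Big(\frac{\beta n}2\Big)^{dk/2}\prod_{i=0}^{n-1}\frac{\Gamma(\beta(m-i-k)/2)}{\Gamma(\beta(m-i)/2)} .
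$$
By Stirling's formula this is $\exp[-\beta n^2J_H(k/2n)+O(n\ln n)]$, uniformly in $k$.

Constants $C$ never depend on $n$ or $f$. When they depend on $\alpha$, they are uniform on compact subsets of $(0,1)$.

### 3.1 The variational problem

We first strengthen the variance inequality behind the B-theorem. The proof is that of [13], with (F1) replacing the usual Poincaré inequality.

**Lemma 1.** *Let $\mu$ be an even probability measure as in (F1), and put $\sigma^2=\|\Sigma\|$. For every symmetric $M$,*
$$
\operatorname{var}(x\cdot Mx)\le2\chi(\sigma)\operatorname{tr}(M\Sigma M),\qquad \chi(\sigma)=\frac{2\sigma}{1+\sigma}\le1 .
$$

*Proof.* Convolving $\rho$ with a narrow Gaussian and passing to the limit, we may assume $\mu=e^{-V}\mathrm dx$ with $V$ smooth and $\nabla^2V\ge I$. Put $L=\Delta-\nabla V\cdot\nabla$. If $u$ is even, smooth and compactly supported, each $\partial_iu$ has mean zero. Bochner's formula and (F1) give
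$$
\langle(Lu)^2\rangle\ge\langle\|\nabla^2u\|_2^2\rangle+\langle|\nabla u|^2\rangle\ge(1+\sigma^{-1})\langle|\nabla u|^2\rangle .
$$
Hence
$$
\langle\varphi Lu\rangle^2=\langle\nabla\varphi\cdot\nabla u\rangle^2\le\frac{\sigma}{1+\sigma}\langle|\nabla\varphi|^2\rangle\langle(Lu)^2\rangle .
$$
The functions $Lu$ are dense among even mean-zero functions in $L^2(\mu)$, by the density lemma of [13] and symmetrization. So $\operatorname{var}\varphi\le\frac\sigma{1+\sigma}\langle|\nabla\varphi|^2\rangle$ for even $\varphi$. Take $\varphi=x\cdot Mx$. ∎

Let $\Sigma_f(A)$ be the covariance of the probability density proportional to $fe^{-x\cdot Ax/2}$.

**Lemma 2.** *Let $f\in\mathcal L$ and $0<\alpha<1$. Then (2) has a unique maximizer $A$. It is Hermitian over $\mathbb F$ and is characterized by $\Sigma_f(A)=\alpha A^{-1}$.*

*For $fe^{-x\cdot Nx/2}$, with $N\ge0$ Hermitian, the maximizer depends smoothly on $(\alpha,N)$. Along a family $N=tN_0$,*
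$$
\partial_\alpha U=\tfrac12\ln\operatorname{Det}A,\qquad \partial_tU=-\tfrac\alpha2\operatorname{tr}(A^{-1}N_0),\tag{6}
$$
$$
\|A^{-\frac12}(\partial_\alpha A)A^{-\frac12}\|_2\le C\sqrt d,\qquad \|A^{-\frac12}(\partial_tA)A^{-\frac12}\|_2\le C\|A^{-\frac12}N_0A^{-\frac12}\|_2 .\tag{7}
$$

*Proof.* Since $f$ decays exponentially, $Z_f(A)$ is at most an $f$-dependent multiple of $\prod_i\min(1,a_i^{-1/2})$, where the $a_i$ are the eigenvalues of $A$. The bracket in (2) therefore tends to $-\infty$ if some $a_i$ tends to $0$ or $\infty$, and a maximizer exists. The stationarity condition is $\Sigma_f(A)=\alpha A^{-1}$.

Any two positive definite operators are joined by a curve $A^{1/2}e^{tM}A^{1/2}$. At any point of the curve we may change variables so that $t=0$ and $A=I$. The second derivative of the bracket there is
$$
\tfrac14\operatorname{var}(x\cdot Mx)-\tfrac12\operatorname{tr}(M\Sigma M)\le-\tfrac12(1-\chi(\sigma))\operatorname{tr}(M\Sigma M)\le0 .
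$$
At a stationary point $\sigma^2=\alpha<1$, so the inequality is strict for $M\neq0$. A stationary point is thus the unique maximizer. By uniqueness it commutes with the maps $x\mapsto xu$, so it is Hermitian over $\mathbb F$.

The maximizer for $fe^{-x\cdot Nx/2}$ solves $\Sigma_f(A+N)=\alpha A^{-1}$. At a given solution, choose coordinates in which $A=I$. On symmetric matrices, with scalar product $(M',M)=\operatorname{tr}M'M$, define an operator $\mathcal C$ by
$$
(M',\mathcal CM)=\tfrac12\operatorname{cov}(x\cdot M'x,\ x\cdot Mx),
$$
where the covariance refers to the density proportional to $fe^{-x\cdot(I+N)x/2}$. The differential of $\Sigma_f$ is $-\mathcal C$, and Lemma 1 gives $0\le\mathcal C\le\chi(\sqrt\alpha)\,\alpha<\alpha$. The implicit function theorem gives smoothness and
$$
\partial_\alpha A=(\alpha-\mathcal C)^{-1}I,\qquad\partial_tA=(\alpha-\mathcal C)^{-1}\mathcal CN_0 .\tag{8}
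$$
This proves (7). Formula (6) follows from stationarity. ∎

We call $f$ *normalized at $\alpha$* if its maximizer is $I$. A Hermitian change of variables always achieves this.

### 3.2 Rank-one weights

For $y\in\mathbb F^n$ put $N_y=yy^\dagger$ and
$$
f_y(x)=f(x)\,e^{-|x^\dagger y|^2/2}=f(x)\,e^{-x\cdot N_yx/2}.
$$
Then $f_y\in\mathcal L$. As a real operator, $N_y$ is $|y|^2$ times a projection of rank $\beta$.

Let $f$ be normalized at $\alpha$, let $B_y$ be the maximizer for $f_y$, and define
$$
F(y)=\frac1\beta\big[U_\alpha(f_y)-U_\alpha(f)\big],\qquad\tau(y)=\alpha\,y\cdot B_y^{-1}y .
$$
For Hermitian $B$ we have $\operatorname{tr}(B^{-1}N_y)=\beta\,y\cdot B^{-1}y$. Stationarity therefore gives
$$
\nabla F(y)=-\alpha B_y^{-1}y,\qquad y\cdot\nabla F(y)=-\tau(y).\tag{9}
$$
A normalized Gaussian has covariance $bI$ with $b=\alpha/(1-\alpha)$. For it, $F(y)=F_0(|y|)$, where
$$
F_0(r)=-\frac{1-\alpha}2\ln(1+br^2).
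$$
The next lemma shows that every $F$ has the same logarithmic decay as $F_0$.

**Lemma 3.** *For all $y$,*
$$
-\frac\alpha2|y|^2\le F(y)\le0,\qquad \|B_y^{\pm1}\|\le e^{C|y|^2},\qquad\|B_y-I\|_2\le C|y|^2e^{C|y|^2}.\tag{10}
$$
*For $|y|\ge1$,*
$$
\big|F(y)+(1-\alpha)\ln|y|\big|\le C.\tag{11}
$$

*Proof.* Move along a ray, and let a dot denote the derivative with respect to $\ell=\ln|y|^2$. By (9), $\dot F=-\tau/2$.

At a given $\ell$, choose coordinates in which $B_y=I$. Then $y$ becomes a vector $\eta$ with $\tau=\alpha|\eta|^2$. Put $N=N_\eta$, so that $\|N\|_2^2=\beta\tau^2/\alpha^2$. By (8),
$$
\dot B=\alpha(\alpha-\mathcal C)^{-1}N-N,\qquad\dot\tau=\tau-\frac\alpha\beta(N,\dot B).\tag{12}
$$
Since $\mathcal C\ge0$, we have $(N,\dot B)\ge0$ and $\dot\tau\le\tau$. Also $\tau e^{-\ell}\to\alpha$ as $\ell\to-\infty$. Hence $\tau\le\alpha e^\ell$. In the original coordinates, (7) now gives $\|B^{-1/2}\dot BB^{-1/2}\|_2\le Ce^\ell$. Integration from $\ell=-\infty$ proves (10).

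For a lower bound on $\dot\tau$, return to the coordinates with $B_y=I$ and apply Lemma 1 to the vector $(I+N)^{1/2}x$. Its covariance is $\alpha(I+N)$, so $\sigma^2=\alpha+\tau\le1$. With $\chi=\chi(\sigma)$, the lemma reads
$$
\mathcal C\le\chi\alpha\,\mathcal K,\qquad \mathcal KM=\tfrac12\big[(I+N)^{-1}M+M(I+N)^{-1}\big].
$$
Here $0\le\mathcal K\le1$ and $\mathcal KN=(\alpha/\sigma^2)N$. Therefore
$$
(N,(\alpha-\mathcal C)^{-1}N)\le\sup_M\big[2(N,M)-\alpha(M,(1-\chi\mathcal K)M)\big]=\frac{\|N\|_2^2}{\alpha(1-\chi\alpha/\sigma^2)} .
$$
Substituting in (12),
$$
\dot\tau\ge\tau-\frac{\chi\tau^2}{\sigma^2-\chi\alpha}=\frac{\tau\sigma^2(1-\chi)}{\sigma^2-\chi\alpha}\ge\tau\,\frac{1-\sigma}{1+\sigma}\ge\frac14\,\tau\,(1-\alpha-\tau).
$$
In particular $\tau$ is nondecreasing, and (10) gives $\tau\ge\alpha e^{-C}$ for $\ell\ge0$. The nonnegative quantity $1-\alpha-\tau$ thus decays exponentially, and $\int_0^\infty(1-\alpha-\tau)\,\mathrm d\ell\le C$. Since $\dot F=-\tau/2$, this proves (11). ∎

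### 3.3 Typical directions

Most one-dimensional marginals of a well-concentrated isotropic measure are nearly Gaussian [18]. We need a version of this principle that holds simultaneously for many quadratic tilts, including tilts that depend on the direction.

**Lemma 4.** *Fix $K\ge1$ and $\varepsilon>0$, and let $d\ge d_0(K,\varepsilon)$. Let $\mu$ be an even probability measure as in (F1), with covariance $\alpha I$. Write $\Sigma_D$ for the covariance of the probability measure proportional to $e^{-x\cdot Dx/2}\mu$.*

*There is a set $\mathcal G$ of unit vectors, of normalized measure at least $1-\varepsilon$, such that*
$$
|\Sigma_D(I+\alpha D)g-\alpha g|\le\varepsilon\tag{13}
$$
*for all $g\in\mathcal G$ and all symmetric $D$ with $\|D\|_2\le K$ and $I+D\ge I/K$.*

For Gaussian $\mu$, the left side of (13) vanishes.

*Proof.* Averages refer to $\mu$. Let $\Lambda(p)=\ln\langle e^{p\cdot x}\rangle$, and let $\kappa_r=\nabla^r\Lambda(0)$ be the cumulant tensors. A *flattening* of a tensor is the matrix obtained by dividing its indices into two nonempty groups.

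*Step 1: every flattening of $\kappa_r$ has operator norm at most a constant $C_r$.* We use the Appell tensors $P_j(x)=\nabla_p^j\,e^{p\cdot x-\Lambda(p)}|_{p=0}$. Such tensor methods also appear in recent work on the Poincaré constant of log-concave measures [19, 20].

For a symmetric tensor $\Theta$ of order $j\ge1$, the polynomial $(\Theta,P_j)$ has mean zero, and its $i$-th derivative is $j(\Theta(e_i,\cdot),P_{j-1})$. Iterating the Poincaré inequality gives $\langle(\Theta,P_j)^2\rangle\le(j!)^2\|\Theta\|_2^2$. The matrix
$$
\langle P_j\otimes P_l\rangle=\nabla_p^j\nabla_q^l\;e^{\Lambda(p+q)-\Lambda(p)-\Lambda(q)}\big|_{p=q=0}
$$
therefore has operator norm at most $j!\,l!$.

The right side is a sum over the partitions of the $j+l$ indices in which every block meets both groups. The one-block term is a flattening of $\kappa_{j+l}$. Every other term is, up to permutations of rows and columns, a Kronecker product of flattenings of lower cumulants. Induction on $j+l$ proves the claim.

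*Step 2: contraction with a random direction.* For $l\ge3$, let $V_i$ be the $d\times d^{l-1}$ flattening of $\kappa_{l+1}(e_i,\cdot)$, and put $\delta_l(g)=\|\sum_ig_iV_i\|$. By Step 1, both $\sum_iV_iV_i^{\mathsf T}$ and $\sum_iV_i^{\mathsf T}V_i$ have norm at most $C_{l+1}^2$.

We use the fourth-moment case of the noncommutative Khintchine inequality [21]. If $Y=\sum_i\zeta_iV_i$ with independent standard Gaussian $\zeta_i$, then
$$
\mathbb E\operatorname{tr}(YY^{\mathsf T})^2=\sum_{i,j}\operatorname{tr}\big[V_iV_i^{\mathsf T}V_jV_j^{\mathsf T}+V_iV_j^{\mathsf T}V_jV_i^{\mathsf T}+(V_iV_j^{\mathsf T})^2\big]\le3dC_{l+1}^4 .
$$
Indeed, the first two sums are each at most $dC_{l+1}^4$, and the third is at most the second. Since $\mathbb E|\zeta|^4\ge d^2$, a uniform unit vector $g$ satisfies
$$
\mathbb E\,\delta_l(g)^4\le3C_{l+1}^4/d.\tag{14}
$$

*Step 3: polynomial test functions.* Put $Q=x\cdot Dx-\alpha\operatorname{tr}D$, let $v$ be a unit vector, and define
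$$
\mathcal D(\varphi)=\langle(g\cdot x)\varphi-\alpha\,g\cdot\nabla\varphi\rangle .
$$
Odd cumulants vanish, so for polynomials the cumulant expansion (see, e.g., [22]) is the finite sum
$$
\mathcal D(\varphi)=\sum_{l\ge3,\ l\text{ odd}}\frac1{l!}\big\langle(\kappa_{l+1},\,g\otimes\nabla^l\varphi)\big\rangle .
$$
Take $\varphi=(v\cdot x)Q^j$. Up to numerical coefficients, permutations of indices and powers of $Q$, each term of $\nabla^l\varphi$ has one of the forms
$$
v\otimes(Dx)^{\otimes a}\otimes D^{\otimes a'}\quad(1+a+2a'=l),\qquad(v\cdot x)\,(Dx)^{\otimes a}\otimes D^{\otimes a'}\quad(a+2a'=l).
$$
In the second form $a\ge1$, because $l$ is odd. Every term is thus a vector tensored with a tensor of order $l-1$. Its contraction with $\kappa_{l+1}(g,\cdot)$ is at most $\delta_l(g)$ times the product of their Euclidean norms.

The Lipschitz functions $v\cdot x$ and $|Dx|$ have bounded second moments. By the Poincaré inequality, their moments of each order are bounded in terms of $K$. The same holds for $Q$, by (16) below. Hence
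$$
\big|\mathcal D\big((v\cdot x)Q^j\big)\big|\le C_{j,K}\sum_{3\le l\le2j+1}\delta_l(g),\tag{15}
$$
uniformly in $v$ and $D$.

*Step 4: exponential test functions.* Let $\eta=1/(2K^2)$. For $-\eta\le t\le1+\eta$ we have $I+tD\ge I/(2K)$. By (F1), the variance of $Q$ under the tilt $e^{-tQ/2}$ is at most $16K^4$. The function $\ln\langle e^{-tQ/2}\rangle$ vanishes with its derivative at $t=0$, so
$$
1\le\langle e^{-tQ/2}\rangle\le C_K\qquad(-\eta\le t\le1+\eta).\tag{16}
$$
The tilted covariances are at most $2KI$. Consequently
$$
G(z)=\mathcal D\big((v\cdot x)e^{-zQ/2}\big)
$$
is analytic on the rectangle $-\eta<\operatorname{Re}z<1+\eta$, $|\operatorname{Im}z|<1$, and is bounded there in terms of $K$ alone.

By Montel's theorem and the identity theorem, there are $j_0$ and $\varepsilon_0>0$, depending only on $K$ and $\varepsilon$, with the following property. Any analytic function with this bound and with $|G^{(j)}(0)|\le\varepsilon_0$ for all $j\le j_0$ satisfies $|G(1)|\le\varepsilon$.

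By (14), (15) and Markov's inequality, for large $d$ the hypothesis holds for all $v$ and $D$ when $g$ lies in a set of measure at least $1-\varepsilon$. Finally,
$$
G(1)=\langle e^{-Q/2}\rangle\;v\cdot\big[\Sigma_D(I+\alpha D)g-\alpha g\big],
$$
and the prefactor is at least one. ∎

### 3.4 Recursion and large deviation function

For $f$ normalized at $\alpha$, define
$$
\mathcal I(f)=\int_{\mathbb R^d}e^{\beta mF(y)}\,\mathrm dy,
$$
and let $\mathcal I_0$ be its Gaussian value. The function $F$ may differ from $F_0$ by a quantity of order one in exceptional directions. We show that these directions do not affect the integral at leading exponential order.

**Lemma 5.** *Let $\alpha$ range over a compact subset of $(0,1)$, and suppose $q=m(1-\alpha)-n\ge1$. Then*
$$
|\ln\mathcal I(f)-\ln\mathcal I_0|\le Cn.
$$
*If $q\ge\delta m$ for a fixed $\delta>0$, the left side is $o(n)$, uniformly in $f$ and $\alpha$.*

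*Proof.* Let $\omega_d$ be the volume of the unit ball. For $R\ge1$, Lemma 3 gives
$$
e^{-\beta m/2}\omega_d\le\int_{|y|\le1}e^{\beta mF}\le\omega_d,\qquad\int_{|y|>R}e^{\beta mF}\le e^{Cm}\,\omega_d\,\frac nq\,R^{-\beta q}.
$$
Taking $R=1$ proves the first claim. If $q\ge\delta m$, we can fix $R$, independent of $n$ and $f$, so that the region $|y|>R$ carries a fraction at most $e^{-m}$ of both $\mathcal I(f)$ and $\mathcal I_0$.

Apply Lemma 4 to $\mu\propto fe^{-|x|^2/2}$ and $D=B_y-I+N_y$ with $|y|\le R$. By (10), one value of $K$ serves for all these $y$. Since $\Sigma_D=\alpha B_y^{-1}$, the vector in (13) is
$$
\alpha(1-\alpha)(B_y^{-1}g-g)+\alpha^2B_y^{-1}N_yg .
$$
Take its scalar product with $y$, and use (9) together with $\alpha N_yB_y^{-1}y=\tau y$. For $g\in\mathcal G$ and $|y|\le R$ we obtain
$$
\big|g\cdot\nabla F(y)+(\alpha-b\tau(y))\,y\cdot g\big|\le\frac{\varepsilon R}{1-\alpha}.\tag{17}
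$$

We integrate this relation along the hyperbolas $y(r)=\sqrt{1+br^2}\,u+rg$, where $u\cdot g=0$. Their tangent is $y'(r)=(br\,y(r)+g)/(1+br^2)$. By (9) and (17), the unknown $\tau$ cancels:
$$
\Big|\frac{\mathrm d}{\mathrm dr}F(y(r))+\frac{\alpha r}{1+br^2}\Big|\le\frac{\varepsilon R}{1-\alpha}.
$$
The second term on the left is $-F_0'(r)$. Every point of the ball $|y|\le R$ is reached from some $u$ by such a curve inside the ball. Thus
$$
|F(y)-F(u)-F_0(y\cdot g)|\le\varepsilon',\qquad \varepsilon'=\frac{\varepsilon R^2}{1-\alpha}.
$$
Taking $u=0$, and then using $F(u)\le0$ for general $u$, we find for $g\in\mathcal G$
$$
F(rg)\ge F_0(r)-\varepsilon'\quad(0\le r\le R),\qquad F(y)\le F_0(y\cdot g)+\varepsilon'\quad(|y|\le R).\tag{18}
$$

The first inequality, in polar coordinates, gives
$$
\mathcal I(f)\ge(1-\varepsilon)(1-e^{-m})\,e^{-\beta m\varepsilon'}\,\mathcal I_0 .
$$
For the upper bound, consider the level sets
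$$
E_r=\{|y|\le R:\ F(y)-\varepsilon'\ge F_0(r)\},\qquad r\ge0 .
$$
On $E_r$ we have $y\cdot g\le r$ for $g\in\mathcal G$ by (18), and $y\cdot g\le R$ for all other $g$. By (F3), the volume of $E_r$ is at most that of the ball of radius $r+\varepsilon R$. Integrating over levels and using $|F_0'|\le1$,
$$
\int_{|y|\le R}e^{\beta m(F-\varepsilon')}\le\int e^{\beta mF_0((|y|-\varepsilon R)_+)}\,\mathrm dy\le e^{\beta m\varepsilon R}\,\mathcal I_0 .
$$
Let $n\to\infty$ and then $\varepsilon\to0$. ∎

*Proof of Result 1.* Put $W=\mathcal X\mathcal X^\dagger$ and $k_*=m-n$. For any $f\in\mathcal L$, not necessarily of unit mass, and real $0\le k\le k_*$, define
$$
M_k(f)=\int(\operatorname{Det}W)^{-k/2}\prod_{j=1}^mf(x_j)\,\mathrm dx_j,\qquad\Phi_k(f)=\ln M_k(f)-mU_{k/m}(f).
$$
If $f(x)$ is replaced by $\lambda f(Lx)$, with $L$ positive Hermitian, both $\ln M_k$ and $mU_{k/m}$ change by $m\ln\lambda-(m-k)\ln\operatorname{Det}L$. So $\Phi_k$ is invariant, and it takes the same value on all Gaussians in $\mathcal L$. We claim that
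$$
\mathcal E_k:=\sup_{f\in\mathcal L}|\Phi_k(f)-\Phi_k(\gamma)|=o(n^2)\qquad\text{uniformly in }0\le k\le k_*.\tag{19}
$$
Fix $0<\delta<(1-1/c)/2$.

*Initial values $k\le2\delta m$.* By invariance, let $f$ be a probability density with identity covariance. Given $A\ge0$, apply (F2) to the marginal of $f$ on the span of the eigenvectors of $A$ with eigenvalue at least one. This gives
$$
Z_f(A)\le C^d\operatorname{Det}(I+A)^{-1/2}\le C^dZ_\gamma(A).\tag{20}
$$
It follows that
$$
\tfrac12d\alpha(\ln\alpha-1)\le U_\alpha(f)\le Cd\alpha,\tag{21}
$$
with $C$ universal. The lower bound is Jensen's inequality at $A=\alpha I$. The upper bound follows from $Z_f\le Z_f^\alpha$ and (20).

Now use the Gaussian integral
$$
(\operatorname{Det}W)^{-1/2}=(2\pi)^{-d/2}\int\prod_je^{-|x_j^\dagger y|^2/2}\,\mathrm dy .\tag{22}
$$
Applied $k_*$ times, it expresses $M_{k_*}(f)$ as an integral of $Z_f(N_{y_1}+\dots+N_{y_{k_*}})^m$. By (20) and (F4),
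$$
n^{dk_*/2}M_{k_*}(f)\le C^{dm}\,n^{dk_*/2}M_{k_*}(\gamma)\le e^{Cn^2}.
$$
Since $\langle\mathcal S\rangle=\beta cI$, the inequalities of Jensen and Hölder give
$$
-\tfrac12dk\ln(\beta c)\le\ln\big(n^{dk/2}M_k(f)\big)\le Cn^2k/k_* .
$$
These bounds and (21) hold for the Gaussian too. Hence $\mathcal E_k\le C\delta\ln(1/\delta)\,n^2$ for $k\le2\delta m$, with $C$ independent of $\delta$.

*Induction step.* Let $2\delta m<k\le k_*$, and normalize $f$ at $\alpha=(k-1)/m$. For large $m$ this lies in $[\delta,1-1/c]$. By (22),
$$
M_k(f)=(2\pi)^{-d/2}\int M_{k-1}(f_y)\,\mathrm dy .
$$
By definition, $\ln M_{k-1}(f_y)$ differs from $\Phi_{k-1}(\gamma)+mU_\alpha(f)+\beta mF(y)$ by at most $\mathcal E_{k-1}$.

By (6) and (7), $\partial_\alpha U_\alpha(f)$ vanishes at the normalization point and $|\partial_\alpha^2U_\alpha(f)|\le Cd$. So $m|U_{k/m}(f)-U_\alpha(f)|\le C$. Subtracting the same computation for a normalized Gaussian, we get
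$$
\mathcal E_k\le\mathcal E_{k-1}+\sup_f|\ln\mathcal I(f)-\ln\mathcal I_0|+C .
$$
Lemma 5 applies with $q=k_*-k+1\ge1$. Each step with $q\ge\delta m$ adds $o(n)$. There are at most $\delta m+1$ other steps. In those, $\alpha\ge(1-1/c)/2$, so each adds at most $Cn$ with $C$ independent of $\delta$. Therefore
$$
\limsup_{n\to\infty}\ \sup_k\ \mathcal E_k/n^2\le C\delta\ln(1/\delta).
$$
Letting $\delta\to0$ proves (19).

Finally, $\widehat{\mathcal P}_n(s,w)=n^{dk/2}M_k(f^w)$ with $k=2ns$. Result 1 follows from (19) and (F4). ∎

## 4. Further results and discussion

### 4.1 Lower-tail probabilities

The function $J_f$ has finite slope at $s=s_c$, so the Gärtner–Ellis theorem does not reach all values of $h$. This obstruction was noted in [1]. We overcome it by using the weights $f_y$ with exponentially large $y$, which squeeze the data along one direction.

*Proof of Result 2.* The upper bound on the probability follows from Result 1 and Markov's inequality. We prove the lower bound. Constants may now depend on $K$, $h$ and $t$.

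*Preliminary bounds.* For $0\le\alpha<1$ and $w\ge0$,
$$
-\tfrac d2\ln(1+2\beta w)-Cn\le U_\alpha(f^w)\le Cn .\tag{23}
$$
The upper bound follows from $f^w\le f$, from (21) after a change of variables, and from the hypothesis on $\operatorname{Det}\Sigma_0$. For the lower bound take $A=I$, rescale $x$, and use $f(\lambda x)\ge f(x)$ for $0\le\lambda\le1$. Jensen's inequality then bounds the remaining integral below by $e^{-\operatorname{tr}\Sigma_0/2}$. In particular,
$$
-C\le J_f(s,w)\le C+C\ln(1+w).
$$

Let $A(s,w)$ be the maximizer for $f^w$ at $\alpha=2s/c$. By (F1), $\alpha A^{-1}\le(2\beta w)^{-1}I$. On any compact rectangle in $(0,s_c)\times(0,\infty)$, formulas (6) and (7) therefore give
$$
|\partial_s^2J_f|+|\partial_w^2J_f|\le C,\qquad e^{-C\sqrt n}A(s,w)\le A(s',w')\le e^{C\sqrt n}A(s,w).\tag{24}
$$
Also $|\ln\operatorname{Det}A|\le Cn$ there, by (6), (23) and the convexity of $U_\alpha$ in $\alpha$.

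*Choice of the tilt.* Fix $\varepsilon>0$, and let $(s,w)$ maximize
$$
J_f(s,w)-sh-wt+\varepsilon\ln\big[s(s_c-s)w\big].
$$
By the bounds on $J_f$ and because $t>0$, a maximizer exists. It lies in a compact subset of $(0,s_c)\times(0,\infty)$ that is independent of $n$ and $f$. With $\xi=\varepsilon/(s_c-s)$, stationarity reads
$$
h_1:=\partial_sJ_f-\xi=h-\frac\varepsilon s,\qquad t_1:=\partial_wJ_f=t-\frac\varepsilon w .\tag{25}
$$

*Squeezing one direction.* Consider the shell
$$
\mathcal Y=\big\{A(s,w)^{1/2}\eta:\ e^{n\xi/2}\le|\eta|\le2e^{n\xi/2}\big\},
$$
whose volume is $\exp[\beta n^2\xi/2+o(n^2)]$. Let $y\in\mathcal Y$, let $(s',w')$ be near $(s,w)$, and put $\alpha'=2s'/c$. By (11) and (24),
$$
U_{\alpha'}(f_y^{w'})=U_{\alpha'}(f^{w'})-\tfrac12\beta(1-\alpha')n\xi+O(\sqrt n).
$$
Let $P_y$ be the finite measure $\prod_jf_y(x_j)\,\mathrm dx_j$. Since (19) holds on all of $\mathcal L$, we obtain, uniformly in $y\in\mathcal Y$,
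$$
-\frac1{\beta n^2}\ln\int e^{-\beta n^2(s'H+w'T)}\,\mathrm dP_y=J_f(s',w')+\Big(\frac c2-s'\Big)\xi+o(1).\tag{26}
$$
The leading term has gradient $(h_1,t_1)$ at $(s,w)$.

For small $\zeta>0$, the event $E=\{|H-h_1|\le\zeta,\ |T-t_1|\le\zeta\}$ is contained in $\{H\le h,\ T\le t\}$. Consider the probability measure proportional to $e^{-\beta n^2(sH+wT)}P_y$. Apply Markov's inequality using (26) at $(s\pm\theta,w)$ and $(s,w\pm\theta)$, together with (24). The complement of $E$ then has probability at most
$$
4\exp\big[-\beta n^2(\theta\zeta-C\theta^2-o(1))\big],
$$
which tends to zero for small fixed $\theta>0$. Undoing the tilt,
$$
-\frac{\ln P_y(E)}{\beta n^2}\le J_f(s,w)+\Big(\frac c2-s\Big)\xi-sh_1-wt_1+(s+w)\zeta+o(1).
$$

*Integration over the direction.* On $E$ we have $\operatorname{Det}W=(ne^H)^d\ge1$ for large $n$. So (22) gives
$$
\mathrm{Prob}(E)\ge(2\pi)^{-d/2}\int_{\mathcal Y}P_y(E)\,\mathrm dy .
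$$
The volume of $\mathcal Y$ turns the coefficient $c/2-s$ of $\xi$ into $s_c-s$. Using (25) and $(s_c-s)\xi=\varepsilon$,
$$
-\frac{\ln\mathrm{Prob}(E)}{\beta n^2}\le J_f(s,w)-sh-wt+3\varepsilon+(s+w)\zeta+o(1).
$$
The first three terms together are at most $\Psi_f(h,t)$. Let $n\to\infty$, then $\zeta\to0$, then $\varepsilon\to0$.

For $H$ alone, keep $w=0$ throughout, drop the condition on $T$, and omit the factor $w$ in the logarithm. Only the bounds in the variable $\alpha$ are then used. ∎

### 4.2 The linear branch and the range of the parameters

By (6) and (8), $\partial_\alpha^2U_\alpha(f)=\frac12(I,(\alpha-\mathcal C)^{-1}I)\ge d/(2\alpha)$. Hence
$$
\partial_s^2J_f(s,0)\le2\ln\Big(1-\frac1{c-2s}\Big)+\frac2{c-2s}<0 .
$$
The supremum defining $\Psi_f(h)$ is therefore attained at $s_c$ exactly when $h\le\partial_sJ_f(s_c,0)$. Since $J_H'(s_c)=-1$, formula (6) shows that this derivative equals $h_c$, which proves (5).

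In [1], the speed is argued to drop from $n^2$ to $n$ below the threshold, through the split-off of the smallest eigenvalue. That argument is carried out for square matrices. For $c>1$ the speed remains $n^2$, and the rate becomes linear instead. For Gaussian data this range is covered by [4].

The restrictions on $(s,w)$ cannot simply be dropped.

* Every $f\in\mathcal L$ is bounded below near the origin. The transform therefore diverges for $s\ge s_c+1/(2n)$, as in the Gaussian case.
* For real i.i.d. entries with density $e^{-|x|}/2$, one has $\widehat{\mathcal P}_n(0,w)=\infty$ for all $w<0$.
* For the same entries, consider the event that the $n$ diagonal entries exceed $2n$ and all others lie in $[-1,1]$. It has probability $e^{-O(n^2)}$ and forces $H\ge\ln n$. So $n^{-2}\ln\widehat{\mathcal P}_n(s,0)\to\infty$ for every $s<0$.

Lighter tails do allow negative $w$. Suppose $f^{-w_0}\in\mathcal L$ for some $w_0>0$, and let $L=T-H-1$ be the likelihood ratio statistic. Then Result 1 evaluates $\langle e^{\beta n^2sL}\rangle=e^{-\beta n^2s}\widehat{\mathcal P}_n(s,-s)$ for $0\le s\le\min(w_0,s_c)$.

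## 5. Conclusions

We have determined the joint lower tail of the generalized and total variance, at speed $n^2$, for symmetric log-concave populations with arbitrary dependence among the variates. The population enters only through the single-sample free energy (2). The remaining collective contribution is the same as for the Wishart ensemble.

Several questions remain open. The recursion does not treat positive moments of the determinant, which require stronger assumptions on the tails. Square data matrices need an analysis at speed $n$. Our proof gives no explicit rate for $\varepsilon_n$. Finally, for skewed populations it is natural to centre the sample and to optimize (2) over translations as well. The non-symmetric B-theorem of Paouris and Pathak [23] may be useful there.
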